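\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Nm}{\mathbf N}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
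\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[Zariski density of periodic continued fractions]{Zariski Density of Periodic Continued Fractions over $S$-Integers: the Sharp Range of Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be a ring of $S$-integers in a number field $K$. Brock, Elkies and Jordan parametrized the periodic continued fractions of type $(N,k)$ for a pair $\B$ of roots by a variety $V(\B)_{N,k}$. They proved finiteness of its $\OO$-points when it is a generic curve, and asked whether the $\OO$-points are degenerate in general.

Suppose that $\OO$ has infinitely many units and that the associated Fermat--Pell conic has infinitely many $\OO$-points. We show that these conditions force Zariski density exactly when $k\ge6$, or $k\ge4$ and $N\ge1$. The thresholds known before were $9$ and $8$, or $7$ and $6$ under the Generalized Riemann Hypothesis. If $K$ has a real place we also obtain density in type $(0,5)$, and in period $3$ for $N\ge4$. Periods $1$ and $2$ are always degenerate. The results apply to every layer of the $\Z_2$-extension of $\Q$ above $\Q$ itself.
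\end{abstract}

\maketitle

\section{Introduction}

A real quadratic irrational has exactly one regular continued fraction. It is eventually periodic by Lagrange's theorem, but there is no bound on its period. The picture changes when the partial quotients are taken from a ring with infinitely many units, and this paper describes how.

Let $K$ be a number field, $S$ a finite set of places containing the infinite ones, and $\OO$ the ring of $S$-integers. Let $\B=\{\beta,\beta^*\}$ be the roots of
\[
f(x)=Ax^2+Bx+C\in\OO[x],\qquad A(B^2-4AC)\ne0 .
\]
Brock, Elkies and Jordan \cite{BEJ} identified the periodic continued fractions (PCFs)
\[
[b_1,\dots,b_N,\overline{a_1,\dots,a_k}]
\]
of \emph{type} $(N,k)$ over $\OO$ that formally satisfy $f$ with the $\OO$-points of an affine variety $V(\B)_{N,k}$. This variety maps to a Fermat--Pell conic $T_k$. It is generically a curve when $N+k=3$. In that case they proved that it has finitely many $\OO$-points for generic $\B$, apart from a line of divergent PCFs in type $(1,2)$. They also asked whether in general the $\OO$-points are \emph{degenerate}, that is, not Zariski dense.

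\begin{problem}\label{prob}
For which types with $N+k\ge3$ is $V(\B)_{N,k}(\OO)$ Zariski dense?
\end{problem}

The closest earlier work is by Jordan, Logan and Zaytman \cite{JLZ}, who take $\beta\notin K$. They prove degeneracy whenever $\OO^\times$ is finite. (For more on the case $\OO=\Z$, see \cite{Yos}.) Under the hypothesis
\begin{equation}\tag{H}\label{H}
\OO^\times\text{ and }T_k(\OO)\text{ are both infinite}
\end{equation}
they prove density for $N=1$, $k\ge8$ and for $N=0$, $k\ge9$. These thresholds drop to $7$ and $8$ if $S$ contains a real or finite place. Under the Generalized Riemann Hypothesis (GRH) they become $6$ and $7$ in general, $5$ and $6$ if $S$ contains a finite place, and $4$ and $5$ if $K$ has a real place. All our results are unconditional.

\begin{theorem}\label{dense}
Assume \eqref{H}. Then $V(\B)_{N,k}(\OO)$ is Zariski dense in each of the following cases.
\begin{enumerate}[\upshape(a)]
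\item $k\ge6$; or $k\ge4$ and $N\ge1$.
\item $(N,k)=(0,5)$, and $S$ contains a real or finite place.
\item $k=3$, $N\ge4$, and $K$ has a real place.
\item $k\ge3$, $N+k\ge4$, and $\beta\in\OO^\times$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sparse}\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $k\le2$, the image of $V(\B)_{N,k}(\OO)$ in $T_k$ lies in a finite set independent of $N$. The $\OO$-points are degenerate whenever $N+k\ge3$.
\item There is a pair $(\OO,\B)$ with $\beta\notin K$, satisfying \eqref{H} for all $k$, such that $V(\B)_{N,3}(\OO)$ is empty for every $N$. There is another such pair for which $V(\B)_{0,5}(\OO)$ is empty. In both, $\OO$ is the ring of integers of a totally imaginary quartic field.
\item Over $\OO=\Z[1/2]$, the varieties $V(\{\frac35,-\frac35\})_{0,4}$ and $V(\{\frac13,\frac27\})_{1,3}$ satisfy \eqref{H}, but their $\OO$-points are degenerate.
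\end{enumerate}
\end{theorem}

Together these answer two forms of Problem \ref{prob} completely. Part (b) below extends the finiteness theorems of \cite{BEJ} from curves to all types.

\begin{corollary}\label{class}
Let $N+k\ge3$.
\begin{enumerate}[\upshape(a)]
\item The set $V(\B)_{N,k}(\OO)$ is Zariski dense for every pair $(\OO,\B)$ satisfying \eqref{H} if and only if $k\ge6$, or $k\ge4$ and $N\ge1$.
\item Suppose $C(A+C)\ne0$. The integral points of $V(\B)_{N,k}$ stay degenerate under every enlargement of $K$ and $S$ if and only if $k\le2$ or $(N,k)=(0,3)$.
\end{enumerate}
\end{corollary}

The density holds for convergent PCFs as well. So if $\OO^\times$ is infinite, every $\beta$ that is quadratic over $K\subset\C$, and real if $K$ is, is the value of an $\OO$-PCF of type $(1,4)$ (Corollary \ref{lagrange}). Corollary \ref{tower} treats the standard example of \cite{BEJ}, the $\Z_2$-extension of $\Q$. There the PCF curves were solved over $\Z$ and $\Z[\sqrt2]$ in \cite{BEJ}, and PCFs of types $(1,2)$ and $(0,3)$ were constructed in every layer in \cite{KY}.

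Some cases remain open. If Corollary \ref{class}(a) is restricted to fields with a real place, our theorems give the condition ``$k\ge3$ and $N+k\ge5$'', except that they do not decide the two types $(2,3)$ and $(3,3)$. Also, the examples in Theorem \ref{sparse}(c) have $\beta\in K$. We do not know what happens in types $(0,4)$ and $(1,3)$ when $K$ has a real place and $\beta\notin K$.

As in \cite{JLZ}, we work fiber by fiber over $T_k$, where the question is to factor a matrix into few elementary matrices. Cooke and Weinberger \cite{CW} obtained short factorizations from primes that have a unit as primitive root, and this is where GRH enters. Without GRH, Vsemirnov \cite{Vse} obtained five factors over $\Z[1/p]$, and Morgan, Rapinchuk and Sury \cite{MRS} obtained nine in general. We replace the unit by a group generated by many auxiliary primes of degree one. For such a group the sieve argument of Gupta and Murty \cite{GM} is unconditional. Period $3$ needs a further construction, because most matrices have no factorization that short and a suitable conjugate must be found. The examples in Theorem \ref{sparse}(b) rest on a variant of Kubota's character \cite{Kub}.

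Section \ref{sec:var} sets up the geometry and Section \ref{sec:short} treats periods $1$ and $2$. Section \ref{sec:primes} states the result on primes, whose proof is in the appendix. Sections \ref{sec:four} and \ref{sec:three} prove Theorem \ref{dense}. Section \ref{sec:ex} gives the examples, and Section \ref{sec:conv} deals with convergence.

\section{PCF Varieties}\label{sec:var}

Pairs such as $(a,c)$ denote column vectors, and $e_1,e_2$ is the standard basis. Put
\[
D(x)=\begin{bmatrix}x&1\\1&0\end{bmatrix},\qquad M(x_1,\dots,x_j)=D(x_1)\cdots D(x_j),\qquad J=\begin{bmatrix}0&-C\\A&B\end{bmatrix}.
\]
Let $T_k$ be the curve of matrices $E=zI+yJ$ with $\det E=(-1)^k$. These are the matrices of that determinant having $(\beta,1)$ and $(\beta^*,1)$ as eigenvectors. We call the corresponding eigenvalues $\eta$ and $\eta^*$. Over $\overline K$ the function $\eta$ identifies $T_k$ with $\mathbb G_m$. The set $T_k(\OO)$ consists of the matrices in $T_k$ with entries in $\OO$. Writing $f(w)=Aw_1^2+Bw_1w_2+Cw_2^2$, we have
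\begin{equation}\label{form}
\det(w,Ew)=y\,f(w).
\end{equation}
The variety $V=V(\B)_{N,k}\subseteq\A^{N+k}$ of \cite{BEJ} is defined by the condition
\[
E:=M(b_1,\dots,b_N)\,M(a_1,\dots,a_k)\,M(b_1,\dots,b_N)^{-1}\in T_k .
\]

A matrix with determinant $-1$ and second column $e_1$ is $D(x)$ for a unique $x$. We may therefore eliminate $a_k$ and take $E\in T_k$ as a coordinate instead. With $P=M(b_1,\dots,b_{N-1})$, the equations of $V$ become
\begin{equation}\label{eqs}
\begin{aligned}
Ee_2&=M(a_1,\dots,a_{k-1})e_1&&\text{if }N=0,\\
P^{-1}EPe_1&=M(b_N,a_1,\dots,a_{k-1})e_1&&\text{if }N\ge1.
\end{aligned}
\end{equation}
This change of coordinates preserves $\OO$-points.

\begin{definition}
A vector in $\OO^2$ has \emph{depth $j$} if it equals $M(x_1,\dots,x_j)e_1$ for some $x_1,\dots,x_j\in\OO$.
\end{definition}

We have $D(x)^{-1}(a,c)=(c,a-xc)$. Also $M(\xi_1,\xi_2,\xi_3)e_1=(a,c)$ means
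\begin{equation}\label{three}
c=\xi_2\xi_3+1,\qquad a=\xi_1c+\xi_3 .
\end{equation}
So \emph{$(a,c)$ has depth $3$ if and only if $a$ is congruent modulo $c$ to a divisor of $c-1$.}

Now let $k\ge3$ and $N+k\ge4$. We single out the last three variables on the right of \eqref{eqs}, and write $x$ for the tuple of the remaining ones. Define a variety $Y$ and a nowhere vanishing vector-valued function $\mathbf v$ on it by
\[
\begin{array}{lll}
Y=T_k\times\A^{k-4},&\mathbf v=M(x)^{-1}Ee_2&\text{if }N=0,\\[2pt]
Y=\A^{N-1}\times T_k\times\A^{k-3},&\mathbf v=M(x)^{-1}P^{-1}EPe_1&\text{if }N\ge1.
\end{array}
\]
Then $V$ is the subvariety of $Y\times\A^3$ given by $M(\xi_1,\xi_2,\xi_3)e_1=\mathbf v$. The use of units in the next lemma is taken from \cite{JZ}.

\begin{lemma}\label{geom}
Let $k\ge3$ and $N+k\ge4$.
\begin{enumerate}[\upshape(a)]
\item The variety $V$ is geometrically irreducible of dimension $N+k-2$, and it dominates $Y$.
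\item Suppose $\OO^\times$ is infinite. If $\mathbf v$ has depth $3$ at each point of a Zariski dense subset of $Y(\OO)$, then the $\OO$-points of $V$ above this subset are Zariski dense in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathbf v=(a,c)$. We first check that $c$ is nonconstant. If the tuple $x$ is empty, then $c$ is $z+By$ or $\pm yf(Pe_1)$, which is nonconstant. Each further variable $x_i$ replaces $c$ by $a-x_ic$, which is again nonconstant.

The variety $Y$ is geometrically irreducible of dimension $N+k-3$, and $V$ is cut out of $Y\times\A^3$ by two equations. So every component of $V$ has dimension at least $\dim Y+1$. By \eqref{three}, all fibers of $V\to Y$ have dimension at most $1$. Hence every component meets the part of $V$ above the open set $Y^\circ$ where $c\ne0,1$. The coordinate $\xi_3$ identifies this part with $Y^\circ\times\mathbb G_m$. This proves (a).

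Given an $\OO$-point above $Y^\circ$, we can replace $(\xi_2,\xi_3)$ by $(u^{-1}\xi_2,u\xi_3)$ for any unit $u\equiv1\pmod c$, and $\xi_1$ stays integral. So the $\OO$-points are dense in that fiber, and (b) follows.
\end{proof}

For the sake of Section \ref{sec:conv} we prove slightly more than Theorem \ref{dense}. Call $\T\subseteq T_k(\OO)$ \emph{stable} if it is infinite, is closed under $E\mapsto-E$, and contains every positive power of each of its elements that lies in $T_k$.

\begin{theorem}\label{stable}
Suppose that $\OO^\times$ is infinite and $\T\subseteq T_k(\OO)$ is stable. In each case of Theorem \textup{\ref{dense}}, the $\OO$-points of $V$ with $E\in\T$ are Zariski dense.
\end{theorem}

\begin{lemma}\label{induct}
Fix $\OO$, $N\ge1$ and $k\ge3$. If the conclusion of Theorem \textup{\ref{stable}} holds in type $(N,k)$ for all $\B$ and $\T$, then it does so in type $(N+1,k)$.
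\end{lemma}

\begin{proof}
Fix $b_1\in\OO$ with $f(b_1)\ne0$. The corresponding slice of $V(\B)_{N+1,k}$ is $V(\B')_{N,k}$, where $\B'$ is the set of roots of the form $f(D(b_1)w)$. The set $D(b_1)^{-1}\T D(b_1)$ is stable for $\B'$. So the closure of our points contains infinitely many disjoint divisors of an irreducible variety.
\end{proof}

\section{PCF Varieties of Period $1$ and $2$}\label{sec:short}

\begin{proof}[Proof of Theorem \textup{\ref{sparse}(a)}]
Enlarge $K$ and $S$ so that $\beta,\beta^*\in\OO$ and both $A$ and $\beta-\beta^*$ are units. Let $E=zI+yJ$ come from an $\OO$-point of $V$. The smallest ideal modulo which $E$ is scalar is $y\OO$. The same holds for its conjugate $M(a_1,\dots,a_k)$. Moreover $\eta$ is a unit, $\eta^*=(-1)^k/\eta$, and $\eta-\eta^*=Ay(\beta-\beta^*)$ generates $y\OO$.

If $k=1$, the matrix $D(a_1)$ has an off-diagonal entry $1$. So $y$ is a unit, and hence $\eta^2+1$ is a unit.

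If $k=2$, then $M(a_1,a_2)=\mat{a_1a_2+1}{a_1}{a_2}{1}$, so $y$ divides $a_1$ and $a_2$. Therefore $(\eta^2-1)^2$ divides
\[
a_1a_2=\Tr E-2=(\eta-1)^2/\eta .
\]
So either $\eta=1$ or $\eta+1$ is a unit.

The equation $u+u'=1$ has finitely many solutions in units of $\OO$. So in both cases there are finitely many possibilities for $\eta$, and they do not depend on $N$.

It remains to see that $V(\overline K)$ has infinite image in $T_k$ when $N+k\ge3$. Over $\overline K$, equation \eqref{eqs} is solvable as soon as the second coordinate $\pm yf(Pe_1)$ of its left side is nonzero (for $k=2$) or equal to $1$ (for $k=1$). For each $y\neq0$ this can be arranged by the choice of $P$, since $N\ge1$ in the first case and $N\ge2$ in the second.
\end{proof}

\section{Auxiliary Primes}\label{sec:primes}

Let $m$ be the number of roots of unity in $K$, and let $(\,\cdot\,,\cdot\,)_v$ be the Hilbert symbol of order $m$. A \emph{prime element} is a generator $\pi$ of a prime ideal of $\OO$ of residue degree one. We write $\Nm\pi=\#(\OO/\pi)$.

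The letter $\Sigma$ denotes a set consisting of the infinite places and all places above finitely many rational primes $\ell$. For these primes we write $\ell\in\Sigma$. We always require $\Sigma$ to contain $S$ and the primes dividing $2\disc K$. Put
\[
\U_\Sigma=\prod_{v\in S}K_v^\times\times\prod_{v\in\Sigma\setminus S}\OO_v^\times .
\]
A prime element \emph{approximates $\delta\in\U_\Sigma$ to order $Q$} if it lies in $\delta\,\U_\Sigma^Q$. For sufficiently divisible $Q$, this forces a congruence with $\delta$ to any prescribed precision at the places of $\Sigma\setminus S$.

Let $H_Q$ be the class field of $\U_\Sigma^Q\prod_{v\notin\Sigma}\OO_v^\times$. A prime outside $\Sigma$ has a generator in $\delta\,\U_\Sigma^Q$ exactly when its Frobenius is one particular element of $\Gal(H_Q/K)$. So infinitely many primes have a generator approximating $\delta$ to order $Q$.

With $\|\cdot\|_v$ the normalized absolute value, define for $\ell\in\Sigma$
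\[
\rho(\delta)=\prod_{v\text{ real}}\sgn\delta_v\prod_{v\in S\text{ finite}}\|\delta_v\|_v\in\Q^\times,\qquad
\nu_\ell(\delta)=\rho(\delta)\prod_{v\mid\ell}N_{K_v/\Q_\ell}(\delta_v)\in\Z_\ell^\times .
\]
Each $\nu_\ell$ is a homomorphism. By the product formula, $\nu_\ell(\pi)=\Nm\pi$ for a prime element $\pi$ outside $\Sigma$. If no $\nu_\ell(\delta)$ equals $1$, put
\[
h(\delta)=\prod_{\ell\in\Sigma}\ell^{\,\ord_\ell(\nu_\ell(\delta)-1)} .
\]

\begin{proposition}\label{primes}
For every $h\ge1$ there is an integer $r(K,h)$ with the following property. Let $\delta\in\U_\Sigma$ have $h(\delta)=h$, and let $\Gamma\subset K^\times$ be generated by $r(K,h)$ multiplicatively independent elements. Let $\theta\in K^\times$ be a unit outside $\Sigma$ with
\[
\prod_{v\in\Sigma}(\theta,\delta_v)_v=1 .
\]
Assume that $h=m$, or that $\ord_v\theta=\pm1$ for some finite place $v\nmid h$. Then for every $Q\ge1$, infinitely many primes have a generator $\pi$ that approximates $\delta$ to order $Q$ and satisfies:
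\begin{enumerate}[\upshape(a)]
\item $(\Nm\pi-1)/h$ is an integer prime to $2Q$;
\item $\theta$ is an $h$-th power modulo $\pi$;
\item every $h$-th power in $(\OO/\pi)^\times$ is the residue of an element of $\Gamma^Q$.
\end{enumerate}
\end{proposition}

It is essential that $r(K,h)$ does not depend on $\Sigma$ or $Q$. This lets us choose $\Gamma$ first and impose congruences at its generators afterwards. Only a bounded precision is needed in those congruences, because of the next lemma.

\begin{lemma}\label{closure}
Let $\lambda_0,\dots,\lambda_r$ be prime elements with distinct residue characteristics $\ell_0,\dots,\ell_r$, none dividing $2\disc K$, so that $K_{\lambda_i}=\Q_{\ell_i}$. Let $u_0\in\OO^\times$ have infinite order. Then the closure $\Omega$ of $\langle u_0\rangle$ in $\prod_i\Z_{\ell_i}^\times$ is open. If $u_0\equiv1\pmod{\lambda_i}$ for all $i$, then
\[
\Omega=\prod_i(1+\ell_i^{d_i}\Z_{\ell_i}),\qquad d_i=\ord_{\lambda_i}(u_0-1),
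\]
and $\langle u_0^n\rangle$ is dense in $\Omega$ for every $n$ prime to $\ell_0\cdots\ell_r$.
\end{lemma}

\begin{proof}
If $u_0\equiv1\pmod{\lambda_i}$ for all $i$, then $u_0^n$ topologically generates each factor $1+\ell_i^{d_i}\Z_{\ell_i}$. The factors are pro-$\ell_i$ groups for distinct primes, so $u_0^n$ topologically generates their product. In general, apply this to a power of $u_0$.
\end{proof}

\section{PCF Varieties of Period at Least $4$}\label{sec:four}

\subsection{Vectors of depth $4$}

\begin{proposition}\label{four}
Suppose $\OO^\times$ is infinite, and let $a,c\in\OO$ be coprime with $c\ne0$. Assume one of the following:
\begin{enumerate}[\upshape(i)]
\item $S$ contains a real or finite place;
\item $c$ is prime to $m$;
\item $a$ is prime to $m$, and the power residue symbol $\leg ca_m$ equals $1$.
\end{enumerate}
Then $(c,p)$ has depth $3$ for infinitely many $p\equiv a\pmod c$.
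\end{proposition}

\begin{proof}
\emph{Local data.} Let $\Sigma_0$ contain the primes dividing $c$. We claim that there are $\delta^0,\xi\in\U_{\Sigma_0}$ with
\begin{equation}\label{local}
\delta^0_v=a\ \text{ for all }v\notin S\text{ dividing }c,\qquad \prod_{v\in\Sigma_0}(c/\xi_v,\delta^0_v)_v=1 .
\end{equation}
In case (i), let $v\in S$ be real or finite. Then $\xi_v$ and $\delta^0_v$ are unrestricted, and the symbol at $v$ takes every value in $\mu_m$. So the product can be made $1$. In the other two cases we may assume that (i) fails.

In case (ii), pick one place $v$ above each prime $\ell\mid m$. There $c/\xi_v$ and $\delta_v^0$ may be arbitrary units. The group $\OO_v^\times/\OO_v^{\times\ell}$ has order at least $\ell^2$, so $K_v(\varepsilon^{1/\ell})/K_v$ is ramified for some unit $\varepsilon$. Then $(\varepsilon,\OO_v^\times)_v$ contains the $\ell$-primary part of $\mu_m$. So again the product can be made $1$.

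In case (iii), take $\xi=1$, with $\delta^0_v=a$ for $v\mid cm$ and $\delta^0_v=1$ elsewhere. By Hilbert reciprocity the product is $\leg ca_m^{\pm1}=1$. This proves the claim.

\emph{The auxiliary primes.} Choose a prime element $\pi_0\equiv a\pmod c$ that approximates $\delta^0$ to order $m$, and view it in $\U_{\Sigma_0}$. Since $\nu_\ell(\pi_0)=\Nm\pi_0\ne1$, the integer $h=h(\pi_0)$ is defined. Put $r=r(K,h)$ and $\rho=\rho(\pi_0)$.

Choose a unit $u_0\equiv1\pmod c$ of infinite order that is an $m$-th power and has $\rho u_0\ne1$. Then choose prime elements $\lambda_0,\dots,\lambda_r$ with distinct residue characteristics $\ell_i\notin\Sigma_0$, such that $\rho u_0\not\equiv1\pmod{\lambda_i}$ for all $i$ and $\lambda_0$ approximates $\xi$ to order $m$.

Let $\Sigma$ be obtained by adjoining the $\ell_i$ to $\Sigma_0$. Define $\delta\in\U_\Sigma$ to be $\pi_0$ on $\Sigma_0$, $u_0$ at each $\lambda_i$, and $1$ at the remaining places. Then $\nu_{\ell_i}(\delta)=\rho u_0\not\equiv1\pmod{\ell_i}$, so $h(\delta)=h$. Put
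\[
\theta=c/\lambda_0,\qquad\Gamma=\langle\lambda_1,\dots,\lambda_r\rangle .
\]
We have $\ord_{\lambda_0}\theta=-1$ and $\ell_0\nmid h$. Also $\prod_{v\in\Sigma}(\theta,\delta_v)_v=1$, by \eqref{local} and because $u_0$ is an $m$-th power.

\emph{Conclusion.} Let $\Omega$ be as in Lemma \ref{closure}, and apply Proposition \ref{primes} with $Q$ sufficiently divisible. We get infinitely many pairwise nonassociate prime elements $\pi$ such that $\pi\equiv a\pmod c$, the image of $\pi$ in $\prod_i\Z_{\ell_i}^\times$ lies in $\Omega$, and
\[
c\equiv x:=\lambda_0\lambda_1^{n_1}\cdots\lambda_r^{n_r}\pmod\pi
\]
for some $n_i\ge0$. Since $\pi\in\Omega$, there is an $n$ such that $p=u_0^n\pi$ satisfies $p\equiv1\pmod x$. Now $p\equiv a\pmod c$, and $c$ is congruent modulo $p$ to the divisor $x$ of $p-1$.
\end{proof}

\subsection{Proof of Theorem \ref{stable} in cases (a) and (b)}
By Lemma \ref{induct} we may assume $N\le1$. If $N=1$, put $j=k$ and $\mathbf v_E=Ee_1$. If $N=0$, put $j=k-1$ and $\mathbf v_E=Ee_2$. Then $j\ge4$. By Lemma \ref{geom} it suffices to show, for infinitely many $E\in\T$, that $M(x)^{-1}\mathbf v_E$ has depth $3$ for a Zariski dense set of $x\in\OO^{j-3}$.

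Suppose $j\ge5$. Take any $E$ and any $x_1,\dots,x_{j-5}$, and put $(a,c)=M(x_1,\dots,x_{j-5})^{-1}\mathbf v_E$. Since $a$ and $c$ are coprime, $a-x_{j-4}c$ is nonzero and prime to $m$ for infinitely many $x_{j-4}$. For each of these, Proposition \ref{four}(ii) applies to $(c,a-x_{j-4}c)$ and gives infinitely many suitable $x_{j-3}$.

Suppose $j=4$. The second coordinate of $\mathbf v_E$ is nonzero for all but finitely many $E$. If $S$ contains a real or finite place, Proposition \ref{four}(i) finishes the proof.

There remains the type $(1,4)$ over the ring of integers of a totally imaginary field. Here we use Kubota's theorem (\cite{Kub}; see also \cite[\S\S3, 6]{BMS}). It says that $\mat abcd\mapsto\leg ca_m$ is a homomorphism on the principal congruence subgroup of $\SL_2(\OO)$ of a suitable level divisible by $m$. The set $\T$ contains an element of infinite order. Infinitely many of its positive powers lie in the kernel of this homomorphism, and Proposition \ref{four}(iii) applies to them. \qed

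\subsection{Proof of Theorem \ref{stable} in case (d)}
Call $(a,c)$ \emph{short} if $a$ is congruent to a unit modulo $c$. A short vector has depth $3$. If $(a,c)$ is short, then $a-xc$ is a unit for infinitely many $x$, and for these $(c,a-xc)$ is short. So by Lemma \ref{geom} we need only make the left side of \eqref{eqs} short, for every $E\in\T$ and a dense set of $(b_1,\dots,b_{N-1})$.

The linear form $l(w)=w_1-\beta w_2$ satisfies $l(Ew)=\eta^*l(w)$, and $\eta^*\in\OO^\times$. Thus $l(Ee_2)=-\eta^*\beta$ is a unit, so $Ee_2$ is short. This settles $N=0$.

For $N\ge1$, write $P^{-1}EPe_1=(a,c)$. Then
\[
\eta^*l(Pe_1)=a\,l(Pe_1)+c\,l(Pe_2),
\]
so $(a,c)$ is short whenever $l(Pe_1)$ is a unit. The numbers $l_i=l(M(b_1,\dots,b_i)e_1)$ satisfy $l_i=b_il_{i-1}+l_{i-2}$, with $l_0=1$ and $l_{-1}=-\beta$. At each step there are therefore infinitely many $b_i$ for which $l_i$ is a unit. \qed

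\section{PCF Varieties of Period $3$}\label{sec:three}

We now prove Theorem \ref{stable} in case (c). Let $v_0$ be a real place of $K$, so that $m=2$. By Lemma \ref{induct} we may assume $N=4$. Let $E\in\T$ be nonscalar, and write $Ee_1=(a,c)$ and $t=\Tr E$. Replacing $E$ by $-E$ if necessary, assume $c>0$ at $v_0$. By Lemma \ref{geom} it suffices to prove the following.

\begin{proposition}\label{per3}
For a Zariski dense set of $(b_1,b_2,b_3)\in\OO^3$, the vector $P^{-1}EPe_1$ has depth $3$, where $P=M(b_1,b_2,b_3)$.
\end{proposition}

The first column of $P$ will be a unit multiple of
\begin{equation}\label{w}
w=\frac1c(xE-p)e_1=\Bigl(\frac{ax-p}c,\ x\Bigr),
\end{equation}
where $p$ is a prime element and $x$ is a product of auxiliary primes. Put $q(w)=\det(Ew,w)$. Since $\det E=-1$ and $E^2=tE+I$, we have
\begin{equation}\label{ids}
q(w)=\frac{x^2+tpx-p^2}{c},\qquad (x+pE)w=q(w)\,Ee_1 .
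\end{equation}

\begin{proof}
\emph{Step 1: the auxiliary primes.} Let $\Sigma_0$ contain the primes dividing $c$, and put $r=r(K,2)$. Define $\xi\in\U_{\Sigma_0}$ to be $a^{-1}$ at the places outside $S$ dividing $c$, to be $\pm1$ at $v_0$, and to be $1$ elsewhere. Since $(-c,-1)_{v_0}=-1$, we can choose the sign so that $\prod_{v\in\Sigma_0}(-c,\xi_v)_v=1$.

Choose prime elements $\lambda_0,\dots,\lambda_r$ with distinct residue characteristics $\ell_i\notin\Sigma_0$, none dividing the nonzero element $c+1$. We require that $\lambda_0$ approximate $\xi$, and the others approximate $1$, to a sufficiently divisible even order. Then $a\lambda_0\equiv1\pmod c$, and every element of $\Gamma=\langle\lambda_1,\dots,\lambda_r\rangle$ is $1$ modulo $c$. By reciprocity $-c$ is a square modulo each $\lambda_i$. Fix $s_i\in\Z_{\ell_i}^\times$ with $s_i^2=-c$.

Fix also a unit $u_0$ of infinite order that is $1$ modulo every $\lambda_i$. Let $\Omega=\prod_i(1+\ell_i^{d_i}\Z_{\ell_i})$ be the closure of $\langle u_0\rangle$, as in Lemma \ref{closure}.

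\emph{Step 2: two large primes.} Adjoin the $\ell_i$ to $\Sigma_0$ to get $\Sigma$. Define $\delta^\pm\in\U_\Sigma$ to be $-1$ at $v_0$, $s_i^{\pm1}$ at $\lambda_i$, and $1$ elsewhere. For $\ell\in\Sigma_0$ we have $\nu_\ell(\delta^\pm)=-1$. Also $\nu_{\ell_i}(\delta^\pm)=-s_i^{\pm1}$, which is not $1$ modulo $\ell_i$ because $\lambda_i\nmid c+1$. Hence $h(\delta^\pm)=2=m$. Moreover $\prod_{v\in\Sigma}(c,\delta_v^+)_v=1$, because $c$ is positive at $v_0$ and a unit at each $\lambda_i$.

Let $Q$ be a sufficiently divisible multiple of $\ell_0\cdots\ell_r$. Apply Proposition \ref{primes} to $\delta^-$, $\theta=1$ and $Q$, and call the resulting prime element $g$. Apply it again to $\delta^+$, $\theta=c$ and $Q(\Nm g-1)$, to get a prime element $p$ not dividing $g$. Then
\begin{equation}\label{pg}
p\equiv1\pmod c,\qquad p\equiv s_i\pmod{\lambda_i^{d_i}},\qquad g\equiv s_i^{-1}\pmod{\lambda_i^{d_i}} .
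\end{equation}
The integers $(\Nm p-1)/2$ and $(\Nm g-1)/2$ are odd and prime to the $\ell_i$.

\emph{Step 3: the element $x$.} As $-1$ is not a square modulo $g$, Proposition \ref{primes}(c) gives $\gamma_1\in\Gamma$ and $\epsilon=\pm1$ with $\lambda_0\gamma_1\equiv\epsilon\pmod g$. The squares modulo $p$ form a group of odd order, which contains $c/(\lambda_0\gamma_1)^2$ by Proposition \ref{primes}(b). So this element is the square of a square. It is therefore congruent modulo $p$ to $\gamma_2^2$ for some $\gamma_2\in\Gamma^{\Nm g-1}$.

Let $x$ be $\lambda_0\gamma_1\gamma_2$ times a power of $\lambda_0\cdots\lambda_r$, whose exponent is a large multiple of $\#(\OO/cpg)^\times$. This gives infinitely many $x\in\OO$, each a product of powers of the $\lambda_i$, with
\begin{equation}\label{x}
\lambda_i^{d_i}\mid x,\qquad ax\equiv1\pmod c,\qquad x\equiv\epsilon\pmod g,\qquad x^2\equiv c\pmod p .
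\end{equation}
For such $x$, the vector $w$ of \eqref{w} lies in $\OO^2$. By \eqref{ids}, \eqref{pg} and \eqref{x},
\[
q(w)\equiv x^2/c\equiv1\pmod p,\qquad q(w)\equiv-p^2/c\equiv1\pmod{\lambda_i^{d_i}} .
\]
So $q(w)$ is nonzero and prime to $px$, and it lies in $\Omega$.

\emph{Step 4: scaling by a unit.} Choose $n\ge1$ with $x^n\equiv1\pmod{q(w)}$. The unit $u_1=u_0^{(\Nm p-1)(\Nm g-1)}$ is $1$ modulo $pg$, and $\langle u_1^2\rangle$ is dense in $\Omega$ by Lemma \ref{closure}. So infinitely many powers $u$ of $u_1$ satisfy $u^2q(w)\equiv1\pmod{x^n}$. For any of them put $w'=\epsilon uw=(w_1',w_2')$. Then
\begin{equation}\label{qw}
q(w')\equiv1\pmod{px^n}.
\end{equation}

We claim that $w'$ has depth $3$. Its second coordinate $w_2'=\epsilon ux$ is $1$ modulo $g$. Its first coordinate is $-\epsilon up/c$ modulo $x$. By \eqref{pg}, the element $-p/(cg)$ lies in $\Omega$, so it is congruent to a unit modulo $x$. Thus $w_1'$ is congruent modulo $w_2'$ to a unit multiple of $g$, and $g$ divides $w_2'-1$. This proves the claim.

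\emph{Step 5: the conjugate of $E$.} Let $P=M(b_1,b_2,b_3)$ be any matrix with $b_i\in\OO$ and $Pe_1=w'$. Write $P^{-1}EPe_1=(a',c')$, so that $Ew'=a'w'+c'Pe_2$. Since $\det P=-1$, we get $c'=q(w')$. The coordinates of $w'$ are coprime, so the second identity in \eqref{ids} gives
\[
pa'\equiv-x\pmod{c'} .
\]
By \eqref{qw}, the element $g'=(c'-1)/(px^{n-1})$ lies in $\OO$, and it divides $c'-1$. Since $x^n\equiv1\pmod{c'}$, it too satisfies $pg'\equiv-x\pmod{c'}$. As $p$ is prime to $c'$, we conclude that $a'\equiv g'\pmod{c'}$. So $(a',c')$ has depth $3$.

\emph{Step 6: density.} As $x$ varies with $p$ fixed, $w$ spans infinitely many lines. As $u$ varies, we get infinitely many $w'$ on each line. So the vectors $w'$ are dense in $\A^2$. When $w_2'\ne0,1$, the fiber of $(b_1,b_2,b_3)\mapsto Pe_1$ over $w'$ is an irreducible curve with an $\OO$-point. It then has infinitely many, as in the proof of Lemma \ref{geom}(b). Hence the triples we have found are dense in $\A^3$.
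\end{proof}

This completes the proof of Theorem \ref{stable}. Taking $\T=T_k(\OO)$ gives Theorem \ref{dense}.

\section{Degenerate PCF Varieties of Period $3$, $4$ and $5$}\label{sec:ex}

\subsection{A reciprocity obstruction}
In this subsection $\OO$ is the ring of integers of a totally imaginary field $K$, and $-1$ is a square in $K_v$ for every $v\mid2$. All residue symbols and Hilbert symbols are quadratic. For coprime $c\neq0$ and $d$, with $d$ prime to $2$, reciprocity gives
\begin{equation}\label{recip}
\leg cd=\prod_{v\mid 2c}(c,d)_v .
\end{equation}
Hence $\leg{-1}d=1$. Also, if $8\mid c$ then $\leg cd$ depends only on $d$ modulo $c$.

Let $\G$ be the group of matrices in $\GL_2(\OO)$ that have determinant $\pm1$ and are scalar modulo $8$. It is a normal subgroup.

\begin{lemma}\label{kappa}
For $\gamma=\mat abcd\in\G$ put $\kappa(\gamma)=\leg cd$. Then $\kappa(\gamma)=\leg ca=\leg bd=\leg ba$, and $\kappa$ is a character of $\G$ invariant under conjugation by every $D(x)$.
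\end{lemma}

\begin{proof}
If $bc=0$, then $a$ and $d$ are units and all four symbols equal $1$. Otherwise $ad-bc=\pm1$ gives $\leg{bc}a=\leg{bc}d=1$ and $\leg c{ad}=1$, so the four symbols agree. Conjugation by $D(0)$ turns $\leg cd$ into $\leg ba$. Conjugation by $\mat1x01$ fixes $c$ and the class of $d$ modulo $c$. This proves the invariance.

Any diagonal entry $d$ of an element of $\G$ has $d^2\equiv\pm1\pmod 8$. So at each $v\mid2$ it is a fourth root of unity times an element of $1+4\OO_v$. The latter pairs trivially with units, and $(i,i)_v=(i,-1)_v=1$. Therefore $\leg d{d'}=\leg{d'}d$ for any two coprime such entries.

Now let $\gamma'=\mat{a'}{b'}{c'}{d'}\in\G$, and let $c'',d''$ be the bottom row of $\gamma\gamma'$. If $c=0$, then $d$ is a unit and $\kappa(\gamma\gamma')=\leg d{d'}\kappa(\gamma')=\kappa(\gamma')$. If $c\ne0$, multiply $\gamma'$ on the right by a suitable $\mat1{8x}01$ to make $d'$ prime to $c$. This changes neither $\kappa(\gamma')$ nor $\kappa(\gamma\gamma')$. Then $d''=cb'+dd'$ is prime to $cd'$, and $d'c''\equiv\pm c\pmod{d''}$. Hence
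\[
\leg{c''}{d''}=\leg{d'}{d''}\leg c{d''}=\leg{cb'}{d'}\leg c{dd'}=\leg{b'}{d'}\leg cd .\qedhere
\]
\end{proof}

We extend $\kappa$ to a character of the group $\G\cup\G D(0)$ by setting $\kappa(D(0))=1$.

\begin{lemma}\label{obstruct}
Let $E$ come from an $\OO$-point of $V(\B)_{N,k}$. Suppose that $k=3$ and $E\in\G$, or that $(N,k)=(0,5)$ and $E\equiv\pm D(0)\pmod8$. Then $\kappa(E)=1$.
\end{lemma}

\begin{proof}
In the first case, $\kappa(E)=\kappa(M(a_1,a_2,a_3))=\leg{a_2a_3+1}{a_2}=1$.

In the second case $Ee_2=(b,d)$ has depth $4$ by \eqref{eqs}. So there are $p\equiv b\pmod d$ and a divisor $x$ of $p-1$ with $d\equiv x\pmod p$. Since $8\mid d$, we have $\kappa(E)=\leg db=\leg dp=\leg xp$. Now $p\equiv\pm1\pmod8$ is a square at every $v\mid2$, and $p\equiv1\pmod x$. So $\leg xp=1$ by \eqref{recip}, or trivially if $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{sparse}(b)}]
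We treat both examples at once, using the following data, in which $\omega_j^2=\Delta y_j^2-1$.
\[
\begin{array}{c||c|c|c|c|c}
&\Delta&y_1&y_2&\omega_1^2&\omega_2^2\\\hline
\text{Case I}&-2&8&16&-129&-513\\
\text{Case II}&-1087&1&31&-2^6\cdot17&-2^7\cdot8161
\end{array}
\]
Put $K=\Q(\omega_1,\omega_2)$ and $L=K(\sqrt\Delta)$. No nonempty subproduct of $|\Delta|,|\omega_1^2|,|\omega_2^2|$ is a square. So $[L:\Q]=8$ and $i\notin L$. The completions of $K$ above $2$ are $\Q_2(i)$ in Case I and $\Q_2(i,\sqrt2)$ in Case II. They contain $i$ and have residue field $\mathbf F_2$.

\emph{The units.} Let $G$ be the group of units of $\OO[\sqrt\Delta]$ whose norm to $K$ is $\pm1$. It has rank $2$ by Dirichlet's theorem, so $G/G^2$ has order $8$. The elements $\eta_j=\omega_j+y_j\sqrt\Delta$ have norm $-1$.

We claim that $-1,\eta_1,\eta_2$ generate $G/G^2$. Squares have norm $1$ and $i\notin L$, so we need only exclude $\pm\eta_1\eta_2=\eta^2$ with $\eta\in G$. In that event
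\[
(\Tr_{L/K}\eta)^2=\pm2(\omega_1\omega_2+\Delta y_1y_2\pm1).
\]
The right side lies in the real quadratic field $K_0=\Q(\omega_1\omega_2)$, and its norm to $\Q$ is $4\Delta(y_1\pm y_2)^2<0$. But an element of $K_0$ that is a square in $K$ is a square in $K_0$ times $1$ or $\omega_1^2$. Its norm is therefore nonnegative. This proves the claim.

\emph{The polynomial.} Let $H$ be the ray class field of $K$ modulo $8$. The extension $L(\sqrt{\eta_j})/K$ is not Galois, because $\eta_j$ has norm $-1$ and $i\notin L$. So $\sqrt{\eta_j}$ does not lie in the abelian extension $LH$ of $K$. Some automorphism over $LH$ therefore moves both $\sqrt{\eta_1}$ and $\sqrt{\eta_2}$. By Chebotarev's theorem there is a degree one prime $\mathfrak P\nmid2\Delta$ of $L$ that splits completely in $LH$ and modulo which $\eta_1,\eta_2$ are nonsquares.

The prime of $K$ below $\mathfrak P$ has a generator $A\equiv1\pmod8$. Choose $B_0\in8\OO$ with $B_0\equiv\sqrt\Delta\pmod{\mathfrak P}$, and put
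\[
C=\frac{B_0^2-\Delta}A,\qquad f=Ax^2+2B_0x+C,\qquad R=J-B_0I=\begin{bmatrix}-B_0&-C\\A&B_0\end{bmatrix}.
\]
Then $R^2=\Delta$ and $\beta\notin K$. As $A$ is prime to $2B_0$, the substitution $\sqrt\Delta\mapsto R$ identifies $G$ with $T_1(\OO)\cup T_2(\OO)$. So \eqref{H} holds for all $k$. Let $E_j=\omega_jI+y_jR$ be the image of $\eta_j$.

\emph{The character.} The ring $(\OO/8)[R]$ has all its residue fields equal to $\mathbf F_2$. So the image of $G$ modulo $8$ is a $2$-group, and it is generated by $-I$, $E_1$ and $E_2$. In Case I the $E_j$ are scalar modulo $8$, so $G\subset\G$. In Case II we have $E_j\equiv\pm D(0)\pmod 8$. So the elements of determinant $1$ are $\pm I$ modulo $8$, and those of determinant $-1$ are $\pm D(0)$.

The bottom row of $E_j$ is $Ay_j,\ d_j$, where $d_j=\omega_j+B_0y_j\equiv\eta_j\pmod{\mathfrak P}$. Hence $\leg{d_j}A=-1$. Therefore
\[
\kappa(E_j)=\leg{Ay_j}{d_j}=-\leg{y_j}{\omega_j}\ \text{ in Case I},\qquad
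\kappa(E_j)=\leg{d_j}{Ay_j}=-\leg{\omega_j}{y_j}\ \text{ in Case II}.
\]
Since $y_j\in\Z$, the last symbol in each formula is the Jacobi symbol obtained by replacing $\omega_j$ with its norm to $\Q$. That norm is a square, so $\kappa(E_j)=-1$.

Thus the characters $\kappa$ and $\det$ agree on $-I$, $E_1$ and $E_2$, and hence on $G$. By Lemma \ref{obstruct}, $V(\B)_{N,3}(\OO)$ is empty for all $N$ in Case I, and $V(\B)_{0,5}(\OO)$ is empty in Case II.
\end{proof}

\subsection{Two surfaces over $\Z[1/2]$}
Now let $\OO=\Z[1/2]$. The \emph{odd part} of a nonzero element of $\OO$ is its positive odd integer associate.

\begin{lemma}\label{size}
Let $n\ge7$ and $r,s\in\{1,3,5\}$, and let $g\in\OO$ have odd part $g_0\le5\cdot2^n$. If $rg\equiv su\pmod{4^n+1}$ for a unit $u$, then $rg_0=s$.
\end{lemma}

\begin{proof}
Since $2^{2n}\equiv-1$, we have $rg_0\equiv\pm2^js$ for some $j$ with $-2\le j\le2n-3$. If the difference of the two sides were nonzero, its odd part would be less than $4^n$. So the two sides are equal, and then $j=0$.
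\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{sparse}(c)}]
In both examples $\eta=\pm2^{\pm n}$ with $n\ge0$. By Lemma \ref{geom}(a) it suffices to show that no $\OO$-point has $n\ge7$.

For $f=25x^2-9$ and type $(0,4)$, we have
\[
E=\begin{bmatrix}z&9y\\25y&z\end{bmatrix},\qquad z=\frac{\eta+\eta^{-1}}2,\qquad y=\frac{\eta-\eta^{-1}}{30}.
\]
This lies in $T_4(\OO)$ for every even $n$, so \eqref{H} holds. Suppose that $(9y,z)$ has depth $3$, say $9y\equiv g\pmod z$ and $gg'=z-1$. Modulo $z\OO=(4^n+1)\OO$ we get $5g\equiv3\eta$ and $3g'\equiv-5\eta^{-1}$. The odd part of $z-1$ is $(2^n\pm1)^2$, so Lemma \ref{size} applies to $g$ or to $g'$. Its conclusion says that $5\mid3$ or $3\mid5$, which is absurd.

For $f=(3x-1)(7x-2)$ and type $(1,3)$, we have
\[
E=-\eta^{-1}I+y\begin{bmatrix}7&-2\\21&-6\end{bmatrix},\qquad y=\eta+\eta^{-1}.
\]
This lies in $T_3(\OO)$ for every $n$, so \eqref{H} holds. Here $Ee_1=(a,c)$ with $c=21y$ and $a=6y+\eta=7y-\eta^{-1}$. Suppose that $a\equiv g\pmod c$ and $gg'=c-1$. Both $g$ and $g'$ are congruent to units modulo $y\OO=(4^n+1)\OO$, and the odd part of $c-1$ is at most $25\cdot4^n$. By Lemma \ref{size}, one of $g,g'$ is a unit. In either case $a\equiv u\pmod c$ for a unit $u$.

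The units congruent to $1$ modulo $4^n+1$ are the powers of $-\eta^2$. So $u=\eta(-\eta^2)^j$ for some $j$. Reducing modulo $3$ gives $(-\eta^2)^j\equiv1$, and reducing modulo $7$ gives $(-\eta^2)^{j+1}\equiv1$. But $-\eta^2$ is a nonsquare modulo both primes, so $j$ and $j+1$ are both even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{class}}]
In (a), sufficiency is Theorem \ref{dense}(a). The excluded types are those with $k\le3$, together with $(0,4)$ and $(0,5)$. Theorem \ref{sparse} gives a counterexample for each.

In (b), the case $k\le2$ is Theorem \ref{sparse}(a). The curve of type $(0,3)$ has finitely many integral points by \cite[Thm.~6.3]{BEJ}. For the other types, enlarge $K$ and $S$ so that $\OO^\times$ is infinite and contains $\beta$, $\beta^*$ and $\beta-\beta^*$. Then $\eta$ identifies $T_k(\OO)$ with $\OO^\times$, and Theorem \ref{dense}(d) applies.
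\end{proof}

\section{Convergence and the $\Z_2$-Extension of $\Q$}\label{sec:conv}

Fix an embedding $K(\beta)\subset\C$.

\begin{proposition}\label{conv}
Suppose that $\beta\notin K$, that $\OO^\times$ is infinite, and that $|\eta|>1$ for some $E\in T_k(\OO)$. In cases \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \textup{\ref{dense}}, the $\OO$-PCFs that converge to $\beta$ are Zariski dense in $V(\B)_{N,k}$.
\end{proposition}

\begin{proof}
The set $\T$ of $E\in T_k(\OO)$ with $|\eta|>1$ is stable. By \cite[Thm.~4.3]{BEJ}, a PCF with $|\eta|>1$ converges to $\beta$, unless $M(a_{j+1},\dots,a_{j+k})_{21}=0$ for some cyclic shift of the period. Such a matrix would be triangular and conjugate to $E$ over $K$. This is impossible, since $E$ is nonscalar and $\beta\notin K$. Now apply Theorem \ref{stable}.
\end{proof}

\begin{corollary}\label{lagrange}
Suppose $\OO^\times$ is infinite. Let $\beta\in\C$ be quadratic over $K$, and real if $K\subset\R$. Then $\beta$ is the value of an $\OO$-PCF of type $(1,4)$, and these PCFs are Zariski dense in $V(\B)_{1,4}$.
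\end{corollary}

\begin{proof}
The given place of $K$ splits in $K(\beta)$. By Dirichlet's theorem, $K(\beta)$ has a unit $\varepsilon$ with $|\varepsilon|>1>|\varepsilon^*|$, where $\varepsilon^*$ is its conjugate over $K$. Some positive power of $\varepsilon/\varepsilon^*$ has the form $z+y(A\beta+B)$ with $y,z\in\OO$. This is the eigenvalue $\eta$ of $zI+yJ\in T_4(\OO)$, so Proposition \ref{conv} applies.
\end{proof}

Following \cite{BEJ}, put $\alpha_n=2\cos(2\pi/2^{n+2})$ and $\OO_n=\Z[\alpha_n]$. Write $V(2+\alpha_n)_{N,k}$ for the PCF variety of $f=x^2-(2+\alpha_n)$, whose roots are $\pm\alpha_{n+1}$.

\begin{corollary}\label{tower}
Let $n\ge1$.
\begin{enumerate}[\upshape(a)]
\item The set $V(2+\alpha_n)_{N,1}(\OO_n)$ is empty for every $N$.
\item The set $V(2+\alpha_n)_{N,2}(\OO_n)$ is degenerate for every $N\ge1$.
\item Suppose that $k\ge4$ and $N+k\ge5$, or that $k=3$ and $N\ge4$. Then the $\OO_n$-PCFs converging to $\alpha_{n+1}$ are Zariski dense in $V(2+\alpha_n)_{N,k}$.
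\end{enumerate}
\end{corollary}

\begin{proof}
The prime $2$ is totally ramified in $\OO_n$. The prime above it is generated by $2+\alpha_n$, and also by any conjugate of $\alpha_n$. For $E=zI+yJ$ we have $\det E=z^2-(2+\alpha_n)y^2$.

If $k=1$, then $y$ is a unit, as in Section \ref{sec:short}. So $z^2+1=(2+\alpha_n)y^2$ has valuation $1$ at the prime above $2$, and $z$ has valuation $0$. But then $z^2+1=(z+1)^2-2z$ has valuation at least $2$. This proves (a). Part (b) is a case of Theorem \ref{sparse}(a).

For (c) we use the unit that appears in \cite{KY}. Put $\phi=2\pi/2^{n+3}$, so that $2\sin2\phi$ is a conjugate of $\alpha_n$. Then
\[
z=\frac{2+\alpha_n}{2\sin2\phi}=\cot\phi,\qquad y=\frac1{\sin2\phi}
\]
lie in $\OO_n$ and satisfy $z^2-(2+\alpha_n)y^2=-1$. Moreover $\eta=z+y\alpha_{n+1}>1$. Apply Proposition \ref{conv} with $E=(zI+yJ)^k$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{primes}}

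We use the abelian case of the Bombieri--Vinogradov theorem of Murty and Petersen.

\begin{theorem}[\cite{MP}]\label{bv}
Let $K_1$ be a number field. There is a constant $\vartheta>0$, depending only on $[K_1:\Q]$, with the following property. Let $H_1/K_1$ be a finite abelian extension and let $\sigma_1\in\Gal(H_1/K_1)$. Let $\Pi(X,q)$ count the primes $\mathfrak P$ of $K_1$ that have Frobenius $\sigma_1$ and satisfy $\Nm\mathfrak P\le X$ and $\Nm\mathfrak P\equiv1\pmod q$. Then
\[
\sum_{\substack{q\le X^\vartheta\\ \gcd(q,\,\disc H_1)=1}}\left|\Pi(X,q)-\frac{\li X}{[H_1:K_1]\,\varphi(q)}\right|\ll_{H_1}\frac X{(\log X)^3}.
\]
\end{theorem}

Take $K_1=K(\mu_h)$, put $\tau=\vartheta/3$, and define $r=r(K,h)=\lceil1/\tau\rceil$.

\begin{proof}[Proof of Proposition \textup{\ref{primes}}]
We may replace $Q$ by a multiple. So assume that $m\mid Q$ and that $\Z_\ell^{\times Q}\subseteq1+h\ell\Z_\ell$ for all $\ell\in\Sigma$. Let $\pi$ be a prime element approximating $\delta$ to order $Q$. Then $\Nm\pi\equiv\nu_\ell(\delta)\pmod{h\ell\Z_\ell}$, and so
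\begin{equation}\label{hj}
\Nm\pi-1=hj,\qquad j\text{ prime to every }\ell\in\Sigma .
\end{equation}
In particular $m\mid h$, and $\pi$ splits completely in $K_1$. By Hilbert reciprocity and the hypothesis on $\theta$, it also splits completely in $K(\theta^{1/m})$.

\emph{The Frobenius condition.} Put $H=H_Q(\mu_h,\theta^{1/m})$, an abelian extension of $K$, and let $\sigma\in\Gal(H/K)$ be the Frobenius of one such $\pi$. Then $\sigma$ fixes $K_1(\theta^{1/m})$. Every degree one prime outside $\Sigma$ with Frobenius $\sigma$ has a generator approximating $\delta$ to order $Q$.

Put $K_2=K_1(\theta^{1/h})$. We claim that $H\cap K_2=K_1(\theta^{1/m})$. This is clear if $h=m$. Otherwise $\theta$ has valuation $\pm1$ at a place unramified in $K_1$, so $\Gal(K_2/K_1)\cong\mu_h$. The group $\Gal(K_1/K)$ acts on $\mu_h$ through the cyclotomic character $\chi$. The greatest common divisor of $h$ and all values of $\chi-1$ is the number of $h$-th roots of unity in $K$, which is $m$. So the commutator subgroup of $\Gal(K_2/K)$ contains $\mu_h^m$, whose fixed field is $K_1(\theta^{1/m})$. This proves the claim.

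Hence $\sigma$ extends to an automorphism $\sigma_1$ of $H_1=HK_2$ that fixes $K_2$. The field $H_1$ is abelian over $K_1$, and it is unramified over $\Q$ outside $\Sigma$. Let $\mathfrak P$ be a degree one prime of $K_1$ outside $\Sigma$ with Frobenius $\sigma_1$. The prime of $K$ below it has a generator $\pi$ approximating $\delta$ to order $Q$. This $\pi$ satisfies (b), because $\mathfrak P$ splits completely in $K_2$.

\emph{The sieve.} Consider the numbers $\Nm\mathfrak P-1$, where $\mathfrak P$ has Frobenius $\sigma_1$ and $\Nm\mathfrak P\le X$. Sieve them by the primes $\ell\notin\Sigma$ below $X^\tau$. By Theorem \ref{bv}, this is a sieve problem of dimension one, with densities $1/(\ell-1)$ and level $X^{3\tau}$. Since $3>2$, the lower bound of the linear sieve \cite[Ch.~11]{FI} leaves $\gg X/(\log X)^2$ primes $\mathfrak P$.

Only $O(X^{1/2})$ of these have degree greater than one, and at most $[K_1:K]$ lie above a given prime of $K$. So we obtain $\gg X/(\log X)^2$ primes $\pi$ as above, with $\Nm\pi\le X$, for which every prime factor of the integer $j$ in \eqref{hj} is at least $X^\tau$. These satisfy (a) once $X$ is large.

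\emph{The image of $\Gamma$.} This last step is the argument of \cite{GM}. The $h$-th powers modulo $\pi$ form the subgroup of order $j$. If the image of $\Gamma$ does not contain this subgroup, then its index is divisible by a prime factor of $j$. Its order is then at most $Z=X^{1-\tau}$.

Let $\gamma_1,\dots,\gamma_r$ be the generators of $\Gamma$. If the image has order at most $Z$, two of the products $\prod\gamma_i^{n_i}$ with $0\le n_i\le Z^{1/r}$ are congruent modulo $\pi$. So $\pi$ divides the numerator of one of the $O(Z)$ nonzero numbers $\prod\gamma_i^{n_i}-1$ with $|n_i|\le Z^{1/r}$. Each numerator has $O(Z^{1/r})$ prime factors. The number of such $\pi$ is therefore
\[
O(Z^{1+1/r})=O(X^{1-\tau^2}),
\]
which is negligible. For the remaining $\pi$, the image of $\Gamma$ contains the subgroup of order $j$. So does the image of $\Gamma^Q$, because $j$ is prime to $Q$. This proves (c).
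\end{proof}

\end{document}
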